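\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\Wk}{\operatorname{Wk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sobolev spaces and hyperbolic fillings: short proofs]{Short proofs of the Bonk--Saksman theorems on Sobolev spaces and hyperbolic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk and Saksman defined a Sobolev space $A^p(Z)$ on a compact Ahlfors $Q$-regular space $Z$ by a weak-type condition on its hyperbolic filling. They identified it with the first weak-type $\ell^p$-cohomology of the filling and, if $p=Q>1$ and a $Q$-Poincar\'e inequality holds, with the Haj\l asz--Sobolev space. We give short, self-contained proofs of both theorems. In particular, we do not use the Keith--Zhong theorem.
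\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $Z=(Z,d,\mu)$ be a compact metric measure space that is Ahlfors $Q$-regular for some $Q>0$. The purpose of this note is to simplify the proofs of the two main theorems of Bonk and Saksman \cite{BS} on Sobolev spaces over $Z$. We begin with the notation needed to state them; precise definitions follow in the later sections.

The \emph{hyperbolic filling} of $Z$ is a graph $X=(V,E)$ whose vertices are balls in $Z$ of dyadic radii. Each edge $e$ is given an orientation, from $e_-$ to $e_+$. The \emph{Poisson extension} of $f\in L^1(Z)$ and the \emph{gradient} of $u\colon V\to\R$ are
\[
Pf(B)=f_B:=\frac1{\mu(B)}\int_B f\,d\mu,\qquad du(e)=u(e_+)-u(e_-).
\]
For $p>1$ put
\[
\dot A^p(Z)=\{f\in L^1(Z): d(Pf)\in\ell^{p,\infty}(E)\},\qquad
\|f\|_{A^p}=\|d(Pf)\|_{\ell^{p,\infty}},
\]
and $A^p(Z)=\dot A^p(Z)/\R$, where $\R$ denotes the constants. The corresponding space on the filling is
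\[
\Wk^{1,p}(X)=\{u\colon V\to\R : du\in\ell^{p,\infty}(E)\}\big/\big(\R+\ell^{p,\infty}(V)\big).
\]
Its elements are written $[u]$, and it has the semi-norm
\begin{equation}\label{wknorm}
\|u\|_{\Wk^{1,p}}=\inf\{\|du'\|_{\ell^{p,\infty}}:u'\in[u]\}.
\end{equation}
A function $u$ with $du\in\ell^{p,\infty}(E)$ has boundary values on $Z$, its \emph{trace} $\Tr u\in L^1(Z)$ (see Lemma~\ref{le:trace}). The main result of \cite{BS} is the following.

\begin{theorem}[{\cite[Theorem 1.3]{BS}}]\label{th:trace}
For all $Q>0$ and $p>1$, the semi-norm \eqref{wknorm} is a norm, and both $\Wk^{1,p}(X)$ and $A^p(Z)$ are Banach spaces. The map $[u]\mapsto\Tr u$ is an isomorphism from $\Wk^{1,p}(X)$ onto $A^p(Z)$, and its inverse is $f\mapsto[Pf]$.
\end{theorem}

The second theorem compares $\dot A^Q(Z)$ with the homogeneous Haj\l asz--Sobolev space $\dot M^{1,Q}(Z)$ of \cite{Ha}.

\begin{theorem}[{\cite[Theorem 1.4]{BS}}]\label{th:sob}
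If $Q>1$ and $Z$ supports a $Q$-Poincar\'e inequality, then $\dot A^Q(Z)=\dot M^{1,Q}(Z)$, and the two semi-norms are comparable.
\end{theorem}

These results go back to the work of Bourdon and Pajot \cite{BP} on $\ell^p$-cohomology and to the Euclidean result in \cite[Appendix]{CST}. Traces on fillings were studied further in \cite{BSS}. Versions of Theorem~\ref{th:sob} for mean oscillations on doubling spaces are due to Hyt\"onen and Korte \cite{HK} and to Hyt\"onen, Yang, Yuan, and Zhao \cite{HYYZ}.

In \cite{BS}, Theorem~\ref{th:trace} is deduced from a bound for a maximal operator on $V$, which is proved by Schur's test and an interpolation theorem. The existence of traces and the completeness of $A^p(Z)$ are established separately. Here a single application of the elementary Lemma~\ref{le:weights} yields both the trace and the estimate for it. All remaining assertions then follow by identifying the kernel of one bounded operator.

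The larger saving concerns Theorem~\ref{th:sob}. The proofs in \cite{BS} and \cite{HK} invoke the deep theorem of Keith and Zhong \cite{KZ} that a Poincar\'e inequality self-improves to a smaller exponent. What is needed is only a global $L^Q$-bound for a sharp maximal function, and we prove this bound directly in about a page (Proposition~\ref{prop:strong}). Bounds of this kind are known: they follow from \cite{KZ}, or from the alternative proof in \cite{EB}, and a stronger localized version is proved in \cite[Section~4]{KLVZ}. The idea of averaging Lipschitz truncations at $k$ consecutive heights to gain a factor $k^{1-p}$ is due to Keith and Zhong, and is also used in \cite{KLVZ}. Our simplification is to control the truncation error by its explicit Haj\l asz gradient \eqref{error}. Then no stopping balls, Whitney coverings, curves, geodesic metrics, or $(p,p)$-Poincar\'e inequalities are required. The sharp maximal function also lets us pass to limits by Fatou's lemma, in place of weak compactness and Mazur's lemma.

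We retain from \cite{BS} the approximations $T_nu$, the choice of good levels by a logarithmic bound, and the counting argument for the inclusion $\dot M^{1,Q}\subset\dot A^Q$. All of these are proved below. The only tools from analysis on metric spaces that we quote are Lebesgue's differentiation theorem, the Hardy--Littlewood maximal theorem, and McShane's extension lemma.

Section~\ref{s:seq} contains two inequalities for sequences. Theorem~\ref{th:trace} is proved in Section~\ref{s:fill}, and Theorem~\ref{th:sob} in Section~\ref{s:sob}.

\section{Sequence spaces}\label{s:seq}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $p$, $Q$, and the constants in the hypotheses on $Z$. We write $a\simeq b$ if $a\lesssim b\lesssim a$.

Let $I$ be a countable set and $p>1$. The Banach space $\ell^{p,\infty}(I)$ consists of the functions $s\colon I\to\R$ for which the norm
\begin{equation}\label{norm}
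\|s\|_{\ell^{p,\infty}}=\sup_F\,(\#F)^{-1+1/p}\sum_{i\in F}|s(i)|
\end{equation}
is finite. Here $F$ runs over the finite non-empty subsets of $I$. We also use the quantity
\[
\|s\|^*_{\ell^{p,\infty}}=\sup_{\lambda>0}\lambda\,\big(\#\{i:|s(i)|>\lambda\}\big)^{1/p}.
\]
By \eqref{norm}, any $j$ points of $I$ include one where $|s|\le j^{-1/p}\|s\|_{\ell^{p,\infty}}$. This gives $\|s\|^*_{\ell^{p,\infty}}\le\|s\|_{\ell^{p,\infty}}$. On summing the harmonic series it also gives
\begin{equation}\label{log}
\sum_{i\in F}|s(i)|^p\le(1+\log\#F)\,\|s\|_{\ell^{p,\infty}}^p .
\end{equation}
The second inequality that we need is equally standard.

\begin{lemma}\label{le:weights}
Let $a,b>0$, and suppose that $w\colon I\to[0,b]$ satisfies $\sum_i w(i)\le a$. Then
\[
\sum_{i\in I}w(i)|s(i)|\le\frac p{p-1}\,a^{1-1/p}\,b^{1/p}\,\|s\|^*_{\ell^{p,\infty}}.
\]
\end{lemma}

\begin{proof}
We may assume $\|s\|^*_{\ell^{p,\infty}}=1$. Then the left side equals
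\[
\int_0^\infty\sum_{|s(i)|>\lambda}w(i)\,d\lambda\le\int_0^\infty\min\{a,b\lambda^{-p}\}\,d\lambda=\frac p{p-1}\,a^{1-1/p}\,b^{1/p}.\qedhere
\]
\end{proof}

The choice $w=\chi_F$ shows that $\|s\|_{\ell^{p,\infty}}\simeq\|s\|^*_{\ell^{p,\infty}}$.

\section{Hyperbolic fillings and traces}\label{s:fill}

We normalize $\diam Z=1$ and write $|A|=\mu(A)$. Balls are open, and $\Lambda B(z,r)=B(z,\Lambda r)$. Ahlfors regularity is the condition $|B(z,r)|\simeq r^Q$ for $0<r\le1$. By Lebesgue's differentiation theorem \cite[Chapters 1--2]{He}, almost every $x\in Z$ is a \emph{Lebesgue point} of a given $f\in L^1(Z)$, that is, the mean of $|f-f(x)|$ over $B(x,r)$ tends to $0$ with $r$.

For $n\ge1$ take a maximal $2^{-n}$-separated set $Z_n\subset Z$, so that the balls $B(z,2^{-n})$, $z\in Z_n$, cover $Z$. The vertices of \emph{level} $n$ form the set
\[
V_n=\{B(z,2^{1-n}):z\in Z_n\}.
\]
Let $V_0=\{Z\}$, where $Z$ is regarded as a ball of radius $2$, and let $V$ be the disjoint union of the sets $V_n$. Two distinct vertices $B,B'$ span an edge, written $B\sim B'$, if they intersect and their levels differ by at most one. This defines the connected graph $X=(V,E)$. Comparing volumes gives
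\begin{equation}\label{overlap}
|B|\simeq2^{-nQ}\ \ (B\in V_n),\qquad 1\le\sum_{B\in V_n}\chi_B\lesssim1,\qquad \#V_n\lesssim2^{nQ}.
\end{equation}
All neighbors of $B$ are contained in $5B$, so \eqref{overlap} implies that $X$ has bounded degree. For $u\colon V\to\R$ let
\[
\tilde du(B)=\sum_{B'\sim B}|u(B')-u(B)|.
\]
Any $m$ vertices are incident with $\lesssim m$ edges, and any $m$ edges have at most $2m$ endpoints. Hence \eqref{norm} gives
\begin{equation}\label{grad}
\|\tilde du\|_{\ell^{p,\infty}}\simeq\|du\|_{\ell^{p,\infty}}\lesssim\|u\|_{\ell^{p,\infty}}.
\end{equation}

For each $n$ fix a partition of unity $\{\psi_B\}_{B\in V_n}$, where $\psi_B\ge0$ vanishes outside $B$ and has Lipschitz constant $\lesssim2^n$. For example, one can divide the functions $\max\{2-2^nd(\cdot,z_B),0\}$ by their sum, where $z_B$ is the center of $B$. Set
\[
T_nu=\sum_{B\in V_n}u(B)\psi_B,\qquad \Tr u=\lim_{n\to\infty}T_nu,
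\]
the latter whenever the limit exists almost everywhere. If $x$ is a Lebesgue point of $f\in L^1(Z)$, then $f_B\to f(x)$ as the level of the vertex $B\ni x$ tends to infinity. Therefore
\begin{equation}\label{inverse}
\Tr(Pf)=f .
\end{equation}

\begin{lemma}\label{le:trace}
Let $p>1$ and $du\in\ell^{p,\infty}(E)$. Then $T_nu$ converges almost everywhere and in $L^1(Z)$, and
\begin{equation}\label{key}
\|u-P(\Tr u)\|_{\ell^{p,\infty}}\lesssim\|du\|_{\ell^{p,\infty}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\tilde du$ and $s_n=\sum_{B\in V_n}s(B)\chi_B$. On a ball $B\in V_n$, both $T_nu$ and $T_{n+1}u$ are convex combinations of the values of $u$ at $B$ and its neighbors. So both differ from $u(B)$ by at most $s(B)$, and
\begin{equation}\label{steps}
|T_nu-u(B)|\le s_n\ \text{ on }B,\qquad |T_{n+1}u-T_nu|\le2s_n\ \text{ on }Z.
\end{equation}
We will estimate the function
\[
t(B)=\sum_{j=0}^\infty\frac1{|B|}\int_Bs_{n+j}\,d\mu,\qquad B\in V_n.
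\]
Let $F\subset V$ be finite and non-empty. For $j\ge 0$ and $B'\in V_m$ define
\[
w_j(B')=\sum_{B\in F\cap V_{m-j}}\frac{|B\cap B'|}{|B|},
\]
which is $0$ if $m<j$. The bounded overlap in \eqref{overlap}, used first for the balls $B'$ and then for the balls $B$, gives
\[
\sum_{B'\in V}w_j(B')\lesssim\#F,\qquad w_j(B')\lesssim2^{(m-j)Q}|B'|\simeq2^{-jQ}.
\]
By Lemma~\ref{le:weights},
\[
\sum_{B\in F}t(B)=\sum_{j=0}^\infty\sum_{B'\in V}w_j(B')s(B')
\lesssim(\#F)^{1-1/p}\,\|s\|_{\ell^{p,\infty}}\sum_{j=0}^\infty2^{-jQ/p}.
\]
Thus $\|t\|_{\ell^{p,\infty}}\lesssim\|du\|_{\ell^{p,\infty}}$.

In particular $t(Z)<\infty$, which says that $\sum_ns_n\in L^1(Z)$. By \eqref{steps}, $T_nu$ converges as claimed, and $|u(B)-\Tr u|\le3\sum_{j\ge0}s_{n+j}$ almost everywhere on $B\in V_n$. Averaging over $B$ gives $|u-P(\Tr u)|\le3t$, and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
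Let $Y=\{u:du\in\ell^{p,\infty}(E)\}/\R$, normed by $\|du\|_{\ell^{p,\infty}}$. This is a Banach space. Indeed, let $\{u_k\}$ be a Cauchy sequence, normalized by $u_k(Z)=0$. Since $X$ is connected, it has a pointwise limit $u$, and the limit of $du_k$ in $\ell^{p,\infty}(E)$ must be $du$. If $K$ denotes the image of $\ell^{p,\infty}(V)$ in $Y$, then $\Wk^{1,p}(X)=Y/K$, and \eqref{wknorm} is the quotient semi-norm.

The linear maps $P$ and $\Tr$ preserve constants. The map $P\colon A^p(Z)\to Y$ is isometric by definition and injective by \eqref{inverse}, so $A^p(Z)$ is a normed space. By \eqref{grad} and \eqref{key},
\[
\|\Tr u\|_{A^p}\le\|du\|_{\ell^{p,\infty}}+\|d(u-P(\Tr u))\|_{\ell^{p,\infty}}\lesssim\|du\|_{\ell^{p,\infty}}.
\]
So $\Tr\colon Y\to A^p(Z)$ is bounded, and it is onto by \eqref{inverse}.

Its kernel is $K$. For if $u\in\ell^{p,\infty}(V)$, then $\max_{V_n}|u|\to0$, and so $\Tr u=0$. Conversely, if $\Tr u$ is a constant $c$, then $u-c\in\ell^{p,\infty}(V)$ by \eqref{key}.

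Hence $K$ is closed, $Y/K$ is a Banach space, and $\Tr$ induces a bounded bijection $Y/K\to A^p(Z)$. By \eqref{inverse} its inverse is $f\mapsto[Pf]$, which has norm at most $1$. So it is an isomorphism, and $A^p(Z)$ is complete as well.
\end{proof}

\section{Sobolev spaces}\label{s:sob}

A measurable function $g\ge0$ is a \emph{Haj\l asz gradient} of $f\in L^1(Z)$ if
\begin{equation}\label{haj}
|f(x)-f(y)|\le d(x,y)\big(g(x)+g(y)\big)
\end{equation}
for all $x,y$ outside a null set. The infimum of $\|g\|_{L^p}$ over all such $g$ is denoted by $\|f\|_{\dot M^{1,p}}$, and $\dot M^{1,p}(Z)$ is the space where it is finite. For a Lipschitz function $f$ let
\[
\lip f(x)=\limsup_{r\to0^+}\sup_{y\in B(x,r)}\frac{|f(y)-f(x)|}r .
\]
The space $Z$ supports a \emph{$p$-Poincar\'e inequality} if there are $C,\Lambda\ge1$ such that
\begin{equation}\label{PI}
\frac1{|B|}\int_B|f-f_B|\,d\mu\le Cr\bigg(\frac1{|\Lambda B|}\int_{\Lambda B}(\lip f)^p\,d\mu\bigg)^{1/p}
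\end{equation}
for all Lipschitz functions $f$ and all balls $B=B(z,r)$.

Let $Mg(x)$ be the supremum of the means of $|g|$ over all balls containing $x$. The maximal theorem \cite[Chapter 2]{He} states that
\[
|\{Mg>\lambda\}|\lesssim\lambda^{-1}\|g\|_{L^1}\quad(\lambda>0),\qquad \|Mg\|_{L^p}\lesssim\|g\|_{L^p}\quad(p>1).
\]
McShane's lemma \cite[Chapter 6]{He} states that a real-valued $L$-Lipschitz function on a subset of $Z$ has an $L$-Lipschitz extension to $Z$.

For $f\in L^1(Z)$ we define a \emph{sharp maximal function} by
\[
f^\sharp(x)=\sup\{2^n\,\tilde d(Pf)(B): n\ge0,\ x\in B\in V_n\}.
\]
Note that $(f+h)^\sharp\le f^\sharp+h^\sharp$. The following pointwise estimates are familiar for the usual version of this function; compare \cite{HaKi}.

\begin{lemma}\label{le:sharp}
Let $f\in L^1(Z)$.
\begin{itemize}
\item[\textnormal{(i)}] Inequality \eqref{haj} holds with $g=4f^\sharp$ for any two distinct Lebesgue points $x,y$ of $f$.
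\item[\textnormal{(ii)}] If $g$ is a Haj\l asz gradient of $f$, then $f^\sharp\lesssim Mg$.
\item[\textnormal{(iii)}] If $f$ is Lipschitz and \eqref{PI} holds, then $f^\sharp\lesssim\big[M((\lip f)^p)\big]^{1/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $n\ge0$ with $2^{-n-1}<d(x,y)\le2^{-n}$. Some $B\in V_n$ contains both $x$ and $y$. Let $B_n=B$, and pick $B_m\in V_m$ containing $x$ for each $m>n$. Then $B_m\sim B_{m+1}$, so
\[
|f(x)-f_B|\le\sum_{m=n}^\infty\tilde d(Pf)(B_m)\le2^{1-n}f^\sharp(x)\le4d(x,y)f^\sharp(x).
\]
Add the corresponding inequality for $y$.

(ii), (iii) A vertex $B\in V_n$ and its boundedly many neighbors lie in $5B$ and have measure $\simeq|5B|$. Hence
\[
\tilde d(Pf)(B)\lesssim\frac1{|5B|}\int_{5B}|f-f_{5B}|\,d\mu .
\]
For (ii), bound the right side by averaging \eqref{haj} over $x,y\in5B$. For (iii), apply \eqref{PI} to $5B$.
\end{proof}

By (iii), the function $f^\sharp$ is controlled by $\|\lip f\|_{L^p}$ in weak $L^p$. The next proposition upgrades this to a strong bound. It takes the place of the Keith--Zhong theorem.

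\begin{proposition}\label{prop:strong}
Suppose that $p>1$ and that $Z$ supports a $p$-Poincar\'e inequality. Then every Lipschitz function $f$ on $Z$ satisfies
\[
\|f^\sharp\|_{L^p}\lesssim\|\lip f\|_{L^p}.
\]
\end{proposition}

\begin{proof}
Put $\rho=\lip f$ and $g=4f^\sharp+\rho$. By Lemma~\ref{le:sharp}, $g$ is bounded and \eqref{haj} holds for all $x,y\in Z$.

For $j\in\Z$ let $F_j=\{g\le2^j\}$, and let $\chi_j$ be the characteristic function of $Z\setminus F_j$. The restriction $f|_{F_j}$ is $2^{j+1}$-Lipschitz. Extend it to a $2^{j+1}$-Lipschitz function $f_j$ on $Z$, taking $f_j=0$ if $F_j$ is empty. We claim that
\begin{gather}
4g\chi_j\ \text{ is a Haj\l asz gradient of }f-f_j,\label{error}\\
\lip f_j\le\rho(1-\chi_j)+2^{j+1}\chi_j\quad\text{almost everywhere.}\label{local}
\end{gather}
For \eqref{error}, suppose $g(y)\le g(x)$. If $x\in F_j$, then $f-f_j$ vanishes at both points. Otherwise its values at $x$ and $y$ differ by at most $(2g(x)+2^{j+1})d(x,y)\le4g(x)d(x,y)$.

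For \eqref{local}, let $x\in F_j$ be a density point of $F_j$. The ball about $y$ of radius $\dist(y,F_j)$ lies in $B(x,2d(x,y))\setminus F_j$. So Ahlfors regularity gives $\dist(y,F_j)=o(d(x,y))$ as $y\to x$. Since $f-f_j$ is Lipschitz and vanishes on $F_j$, we get $\lip(f-f_j)(x)=0$, and hence $\lip f_j(x)\le\rho(x)$. Outside $F_j$ the inequality is clear.

Now let $k\in\N$, to be chosen at the end; all constants below are independent of $k$. For $i\in\Z$ define
\[
h_i=\frac1k\sum_{j=i+1}^{i+k}f_j,\qquad
a_i=\rho(\chi_i-\chi_{i+k})+\frac2k\sum_{j=i+1}^{i+k}2^j\chi_j,\qquad
b_i=\frac gk\sum_{j=i+1}^{i+k}\chi_j .
\]
We have $\chi_j\ge\chi_{i+k}$ in these sums, and $\rho(1-\chi_i)\le2^i$. So \eqref{local} gives $\lip h_i\le2^i+a_i$ almost everywhere. By \eqref{error}, $4b_i$ is a Haj\l asz gradient of $f-h_i$. Parts (iii) and (ii) of Lemma~\ref{le:sharp} therefore yield
\[
f^\sharp\le h_i^\sharp+(f-h_i)^\sharp\le C_0\big(2^i+[M(a_i^p)]^{1/p}+Mb_i\big)
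\]
for some constant $C_0$. Wherever $f^\sharp>3C_02^i$, we must have $M(a_i^p)>2^{ip}$ or $Mb_i>2^i$. By the weak-type bound for $M$,
\begin{equation}\label{levels}
\int_Z(f^\sharp)^p\,d\mu\lesssim\sum_{i\in\Z}2^{ip}\,|\{f^\sharp>3C_02^i\}|
\lesssim\int_Z\sum_{i\in\Z}\big(a_i^p+2^{i(p-1)}b_i\big)\,d\mu .
\end{equation}

We estimate the last integrand pointwise. At most $k$ indices $i$ satisfy $2^i<g\le2^{i+k}$. The geometric sum in $a_i$ is at most twice its largest term, and each $j$ occurs in it for exactly $k$ indices $i$. Hence
\[
\sum_ia_i^p\lesssim k\rho^p+k^{-p}\sum_i\sum_{j=i+1}^{i+k}2^{jp}\chi_j
=k\rho^p+k^{1-p}\sum_j2^{jp}\chi_j\lesssim k\rho^p+k^{1-p}g^p .
\]
Since $p>1$, we also have
\[
\sum_i2^{i(p-1)}b_i\le\frac gk\sum_j\chi_j\sum_{i<j}2^{i(p-1)}
\lesssim\frac gk\sum_j2^{j(p-1)}\chi_j\lesssim\frac{g^p}k .
\]
Inserting these bounds into \eqref{levels} and recalling that $g=4f^\sharp+\rho$, we obtain
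\[
\int_Z(f^\sharp)^p\,d\mu\le C_1k\int_Z\rho^p\,d\mu+C_1(k^{1-p}+k^{-1})\int_Z(f^\sharp)^p\,d\mu
\]
for some constant $C_1$. The last integral is finite. Choosing $k$ with $C_1(k^{1-p}+k^{-1})\le1/2$, we can absorb it into the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sob}]
Let $f\in L^1(Z)$ and $u=Pf$. Parts (i) and (ii) of Lemma~\ref{le:sharp} and the maximal theorem give $\|f\|_{\dot M^{1,Q}}\simeq\|f^\sharp\|_{L^Q}$, where both sides may be infinite. By \eqref{grad} it remains to show that
\[
\|\tilde du\|_{\ell^{Q,\infty}}\simeq\|f^\sharp\|_{L^Q}.
\]

If $B\in V_n$ and $\tilde du(B)>\lambda>0$, then $f^\sharp>2^n\lambda$ on $B$. So \eqref{overlap} gives
\[
\#\{B\in V:\tilde du(B)>\lambda\}\lesssim\sum_{n=0}^\infty2^{nQ}\,|\{f^\sharp>2^n\lambda\}|\lesssim\lambda^{-Q}\int_Z(f^\sharp)^Q\,d\mu .
\]
This proves $\|\tilde du\|_{\ell^{Q,\infty}}\lesssim\|f^\sharp\|_{L^Q}$.

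Conversely, suppose that $\tilde du\in\ell^{Q,\infty}(V)$, and put
\[
\sigma_n=\sum_{B\in V_n}\tilde du(B)^Q .
\]
There are $\lesssim2^{NQ}$ vertices of level at most $N$. By \eqref{log} we get $\sigma_1+\dots+\sigma_N\lesssim N\|\tilde du\|_{\ell^{Q,\infty}}^Q$ for all $N\ge1$, and hence
\[
\liminf_{n\to\infty}\sigma_n\lesssim\|\tilde du\|^Q_{\ell^{Q,\infty}}.
\]
The function $T_nu$ is Lipschitz, and on each open ball $B\in V_n$ it satisfies
\[
T_nu-u(B)=\sum_{B'\in V_n,\ B'\sim B}\big(u(B')-u(B)\big)\psi_{B'} .
\]
Thus $\lip(T_nu)\lesssim2^n\tilde du(B)$ on $B$, and so $\|\lip(T_nu)\|^Q_{L^Q}\lesssim\sigma_n$.

By Lemma~\ref{le:trace} and \eqref{inverse}, $T_nu\to f$ in $L^1(Z)$. Hence $P(T_nu)\to Pf$ at every vertex, which implies $f^\sharp\le\liminf_n(T_nu)^\sharp$ everywhere on $Z$. Fatou's lemma and Proposition~\ref{prop:strong} with $p=Q$ now give
\[
\|f^\sharp\|_{L^Q}^Q\le\liminf_{n\to\infty}\|(T_nu)^\sharp\|_{L^Q}^Q
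\lesssim\liminf_{n\to\infty}\sigma_n\lesssim\|\tilde du\|^Q_{\ell^{Q,\infty}}.\qedhere
\]
\end{proof}

\end{document}
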